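\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Jc}{\mathcal J}
\newcommand{\kb}{{\bar k}}
\newcommand{\rv}{\mathbf r}
\newcommand{\ld}{\log\det}
\newcommand{\Cs}{C_{\rm sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Capacity Results for the Gaussian Network-Coded Cognitive Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian Network-Coded Cognitive Interference Channel (CIC) of Hong and Caire, in which one transmitter knows both messages and the other knows their finite-field sum. Only degrees-of-freedom characterizations were available for this channel. We determine its capacity region to within one bit per transmit antenna, for arbitrary channel gains and numbers of antennas. A constant gap holds also when the sum is replaced by any linear function of the messages. For generic channels with $M$ antennas per node, we determine the region up to an error $O(1/P)$, where $P$ is the power, and we find the symmetric capacity \emph{exactly} for all sufficiently large $P$. It is the smaller of the multicast capacity of the cognitive transmitter and half the sum capacity under full cooperation. Finally, we show that these rates need a field of large characteristic. In characteristic $p$, a fraction of order $1/\log p$ of the symmetric degrees of freedom is lost by every code.
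\end{abstract}

\section{Introduction}

How well two transmitters can cooperate depends on what the backhaul delivers to them. In the classical CIC, one transmitter holds both messages and the other holds its own. The Gaussian capacity region is then known to within one bit \cite{RTD}, and to within a constant for multiple antennas \cite{RG}. Hong and Caire \cite{HC} observed that a network-coded backhaul can deliver the sum $W_1\oplus W_2$ to the second transmitter instead. They showed that on a nondegenerate finite-field channel this is as good as full cooperation \cite[Thm.~1]{HC}. For the Gaussian channel, they studied the Generalized Degrees of Freedom (GDoF) of the symmetric single-antenna model \cite[Thm.~4]{HC}, and obtained $2M$ degrees of freedom (DoF) with $M$ antennas per node \cite[Thm.~8]{HC}.

As far as we know, these remain the strongest characterizations for the Gaussian model. They identify only the coefficient of $\log P$, and they leave two questions. \emph{What is the capacity region for arbitrary gains and finite power? Can mixed data match full cooperation exactly in Gaussian noise?}

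\subsection{Contributions}

\subsubsection{Arbitrary gains and antennas}
Theorem~\ref{th:gap} gives the capacity region to within $M_1+M_2$ bits, where $M_j$ is the number of antennas of transmitter $j$. It recovers the sum GDoF of \cite{HC}. It also shows that the GDoF region is in general not convex, so that the region stated in \cite[Thm.~4]{HC} needs a correction. Theorem~\ref{th:linear} gives a constant gap for every linear network code.

\subsubsection{Sharp results at high power}
For the $M$-antenna model of \cite{HC}, Theorem~\ref{th:sandwich} places the capacity region between two explicit regions at distance $O(1/P)$. Theorem~\ref{th:exact} gives the exact symmetric capacity for large $P$. On an open set of channels, mixed data achieves the full-cooperation sum capacity with no loss at all.

\subsubsection{The field}
As in \cite{HC}, the results above allow the field to be chosen. Theorem~\ref{th:field} shows that this freedom is necessary. In particular, the bitwise XOR achieves at most $12/13$ of the symmetric DoF.

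All achievability results come from one scheme. It combines Marton's coding \cite{Marton} with a linear map shared by the two users, an idea that goes back to K\"orner and Marton \cite{KM}. Related uses of coset codes appear in \cite{PP,Lim}. The analysis follows the method of \cite{YAG}.

\subsection{Organization}
Section~\ref{sec:pre} defines the model and Section~\ref{sec:scheme} presents the scheme. Section~\ref{sec:gap} contains the constant-gap results, Section~\ref{sec:high} the high-power results, and Section~\ref{sec:field} the results for a fixed field. Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

\emph{Notation:} Logarithms are binary, $x^+=\max\{x,0\}$, $\kb=3-k$, and $^*$ is the Hermitian transpose. Gaussian vectors are centered and circularly symmetric, and \emph{standard} means covariance $I$. Differential entropy $h$ is normalized by subtracting $\log(\pi e)$ per complex dimension, so a Gaussian vector has $h=\ld\Cov$. For a block matrix $K\succeq0$, $K_{1|2}$ is the Schur complement of $K_{22}$. In converse proofs, $X_j$ and $Y_k$ denote blocks of $n$ channel uses and $\lesssim$ means $\le$ up to $o(n)$.

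\subsection{Channel Model}
Transmitter $j$ has $M_j$ antennas, receiver $k$ has $N_k$ antennas, and $m=M_1+M_2$. The outputs are
\[
Y_k=H_{k1}X_1+H_{k2}X_2+Z_k=H_kX+Z_k,\qquad k=1,2,
\]
with standard noise. We write $H$ for the matrix with block rows $H_1,H_2$. The cognitive transmitter reaches both receivers, that is, $H_{11},H_{21}\ne0$. Each transmitter has average power at most $P$, and
\[
\Kc(P)=\{K\succeq0:\tr K_{11}\le P,\ \tr K_{22}\le P\}.
\]

The messages $W_1,W_2$ are independent uniform vectors over a finite field, with rates $R_1,R_2$. Receiver $k$ wants $W_k$. Transmitter 1 knows both messages and transmitter 2 knows a linear function $S$ of them. After a change of basis in each message,
\[
W_k=(A_k,T_k,B_k),\qquad S=(T_1\oplus T_2,\,B_1,\,B_2).
\]
To see this, consider the space of linear forms known to transmitter 2. Choose a basis $B_k$ of those involving only $W_k$, and complete $B_1,B_2$ to a basis of the space. The two halves $T_1,T_2$ of the added forms are linearly independent modulo $B_1,B_2$, respectively.

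Let $\rv=(\alpha_1,\alpha_2,\tau,\beta_1,\beta_2)$ be the rates of $A_1,A_2,T_k,B_1,B_2$, so that $R_k=\alpha_k+\tau+\beta_k$. In the \emph{Network-Coded CIC} of \cite{HC}, $S=W_1\oplus W_2$ with the shorter message padded by zeros. This is the case
\[
\alpha_1=\alpha_2=0,\qquad \tau=\min\{R_1,R_2\},\qquad \beta_k=R_k-\tau .
\]
Its capacity region $\Cc(P)$ is the closure of the set of rate pairs achievable with vanishing error. The symmetric capacity $\Cs(P)$ is the largest $R$ with $(R,R)\in\Cc(P)$. Except in Section~\ref{sec:field}, the field may be chosen with the code. An outer bound is \emph{within $c$ bits} of capacity if replacing each rate $x$ of any of its points by $(x-c)^+$ gives a point of the capacity region.

In converse proofs we use Fano's inequality and the following standard fact without comment. If the time-averaged second moments of two blocks $A,B$ are those of a Gaussian pair $A_G,B_G$, then $h(A|B)\le n\,h(A_G|B_G)$.

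\subsection{Random Linear Hashing}
A \emph{hash of rate $l$} is a uniformly random $\FF_q$-linear map, applied to $n$ copies of a vector over $\FF_q$, with $nl$ output bits (rounded to whole symbols). Consider $n$ independent copies of $(\Theta,A_1,\dots,A_t)$ and independent hashes of the $A_i$ with rates $l_i$.
\begin{itemize}
\item[(H1)] If $\sum_{i\in\Jc}l_i<H(A_\Jc|\Theta)$ for every nonempty $\Jc$, then the hash values are asymptotically uniform and independent of $\Theta^n$, in expected total variation.
\item[(H2)] If $\sum_{i\in\Jc}l_i>H(A_\Jc|A_{\Jc^c},\Theta)$ for every nonempty $\Jc$, then all $A_i^n$ can be recovered from $\Theta^n$ and the hash values with vanishing error.
\end{itemize}
Fact (H2) is the Slepian--Wolf theorem for linear codes \cite{Csiszar}. Fact (H1) is proved for unstructured maps in \cite{YAG}, and it uses only pairwise collision probabilities. Indeed, after atypical sequences are discarded, the expected collision probability given $\Theta^n$ exceeds that of the uniform law by a factor at most $1+\sum_{\Jc\neq\emptyset}2^{n(\sum_\Jc l_i-H(A_\Jc|\Theta)+o(1))}$. The Cauchy--Schwarz inequality then gives (H1).

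\section{Precoding with Aligned Hashes}\label{sec:scheme}

A \emph{test distribution} is a collection $(\Theta,X_1,X_2,V_1,V_2,U_1,U_2,Q_1,Q_2)$, independent of the noise, with $\EE\|X_j\|^2\le P$. The vectors $U_1,U_2$ lie in the same space, and
\[
X_2,\quad V_1,\quad V_2,\quad E:=U_1-U_2\qquad\text{are functions of }\Theta .
\]
Any $V_k$, any $Q_k$, or the pair $(U_1,U_2)$ may be absent. We use two types.
\begin{itemize}
\item \emph{Finite:} $V_k,U_k,Q_k$ are vectors over $\FF_q$, and $h$ below means Shannon entropy.
\item \emph{Gaussian:} all variables are jointly Gaussian, $(V_1,V_2,E)$ is nonsingular, and $(U_1,Q_1,Q_2)$ is nonsingular given $\Theta$.
\end{itemize}
For a rate tuple $\rv$ and real numbers $b_1,b_2$, define
\begin{gather*}
u_k=h(U_1|\Theta)-h(U_k|V_k,Y_k),\qquad w_k=h(Q_k|\Theta,U_1,Q_\kb)-h(Q_k|Y_k),\\
f_k=b_k+h(V_k|Y_k),\qquad g_k=u_\kb-R_\kb+b_\kb,\qquad g=h(U_1|\Theta)-g_1-g_2 .
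\end{gather*}

\begin{lemma}\label{lem:code}
Suppose that, for $k=1,2$ and all $\Jc\subseteq\{1,2\}$,
\begin{align*}
&\text{(a)}\ \ -I(V_k;U_k|Y_k)\le b_k\le\beta_k, &&\text{(b)}\ \ g_k\ge\alpha_k,\\
&\text{(c)}\ \ \textstyle\sum_{k\in\Jc}f_k\le h(V_\Jc), &&\text{(d)}\ \ \textstyle g+\sum_{k\in\Jc}f_k\le h(V_\Jc,E).
\end{align*}
In the finite case, suppose also that $g\ge\tau$. Then $\rv$ belongs to the capacity region, and this remains true when $\alpha_k$ is increased by any $s_k\in[0,w_k]$, $k=1,2$. In the finite case the messages can be taken over $\FF_q$.
\end{lemma}

\begin{IEEEproof}
We begin with the finite case. Take independent hashes $\varphi_k,\psi,\psi_k,\chi_k$ of rates $f_k$, $g$, $g_k$ and $s_k+H(Q_k|Y_k)$. Multiply these rates and all message rates by $1-\epsilon$, and omit hashes of rate zero. For $n$ copies of the test distribution, define the \emph{label} of user $k$ as
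\[
\big(\varphi_k(V_k^n),\ (-1)^{k-1}\psi(U_k^n),\ \psi_k(U_k^n),\ \chi_k(Q_k^n)\big).
\]
The map $\psi$ is shared, so the second fields of the two labels add up to $\psi(E^n)$. The pair of labels is therefore in bijection with $(\Xi,\Pi)$, where
\[
\Xi=\big(\varphi_1(V_1^n),\varphi_2(V_2^n),\psi(E^n)\big),\qquad
\Pi=\big(\psi(U_1^n),\psi_1(U_1^n),\psi_2(U_2^n),\chi_1(Q_1^n),\chi_2(Q_2^n)\big).
\]
By (c), (d) and (H1), $\Xi$ is asymptotically uniform. Moreover, $\Pi$ is asymptotically uniform and independent of $\Theta^n$. Indeed, $\psi_2(U_2^n)=\psi_2(U_1^n)-\psi_2(E^n)$, and the last term is a function of $\Theta^n$. So it suffices to apply (H1) to $U_1,Q_1,Q_2$. Its hypotheses follow by the chain rule from $g+g_1+g_2=H(U_1|\Theta)$ and $s_k\le w_k$.

Hence the joint law of all variables changes by $o(1)$ in total variation if we draw the labels uniformly, then $\Theta^n$ given $\Xi$, and then the remaining variables given $(\Theta^n,\Pi)$.

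\noindent\textbf{Encoding:}
\begin{itemize}
\item Write $nb_k^+$ bits of $B_k$ in the first field of label $k$. Write $T_1$ and $T_2$ in the same positions of the second fields. Write $A_k$ in the third field, and its $ns_k$ additional bits in the fourth. Write the rest of $B_k$ in free positions of the second and third fields. There is room by (a), (b), $g\ge\tau$ and the identity $g+g_k=R_k-b_k+H(U_k|V_k,Y_k)$.
\item Fill all other positions with uniform symbols known to every node. Then $\Xi$ is a function of $S$ and these public symbols.
\item With common randomness, both transmitters draw the same $\Theta^n$ given $\Xi$. Transmitter 2 sends $X_2^n$. Transmitter 1 draws the remaining variables given $(\Theta^n,\Pi)$ and sends $X_1^n$.
\end{itemize}
\noindent\textbf{Decoding:}
\begin{itemize}
\item The public symbols of label $k$ are hashes of $V_k,U_k,Q_k$. Up to the factor $1-\epsilon$, their rates are
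\[
H(V_k|Y_k)-(-b_k)^+,\qquad H(U_k|V_k,Y_k)+(-b_k)^+,\qquad H(Q_k|Y_k).
\]
By (a), these rates satisfy the inequalities of (H2) with $\ge$ in place of $>$.
\item Transmitter 1 supplies the missing $O(\epsilon n)$ hash bits in $O(\epsilon n)$ further channel uses, which is possible since $H_{k1}\ne0$. Receiver $k$ then recovers $V_k^n,U_k^n,Q_k^n$, hence its label and its message.
\end{itemize}
A transmitter whose word has energy above $n(P+\epsilon)$ stays silent. This has vanishing probability, and $O(\epsilon n)$ idle slots restore the power constraint. Fix good values of all the randomness and let $\epsilon\to0$.

In the Gaussian case, round $V_k,Q_k,U_1,E$ down to the grid $\Delta\ZZ[i]$, coordinate by coordinate, and put $\hat U_2=\hat U_1-\hat E$. Add the offset $\log(\pi e/\Delta^2)$ per complex dimension to the rates of $\varphi_k,\psi,\chi_k$. For small $\Delta$ the fields have room for the messages. (If $U_1,U_2$ are absent, (a) and (b) force $\tau=g=0$.)

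The entropies required by (H1) are at least the differential entropies plus the offsets, because the uniform law maximizes entropy on a cell. Those required by (H2) are at most the differential entropies plus the offsets plus $o(1)$ as $\Delta\to0$. To see this, add an independent vector uniform on a cell, and bound the differential entropy of the result by the error covariance of the linear estimator.

Finally, divide the grid vectors by $\Delta$ and reduce their real and imaginary parts modulo a prime $p$. This preserves $\hat E=\hat U_1-\hat U_2$. Since the entropies are finite, it changes them by $o(1)$ as $p\to\infty$. The finite construction now applies, with $\Delta$ small, then $\epsilon$ small, and then $p$ large.
\end{IEEEproof}

If $V_k,Q_k$ are absent and $R_1=R_2=\tau=R$, conditions (a)--(d) reduce to
\begin{equation}\label{eq:simple}
R\le\min\{u_1,u_2\},\qquad 2R\le u_1+u_2+h(E)-h(U_1|\Theta).
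\end{equation}

\section{Capacity to Within a Constant Gap}\label{sec:gap}

Given $K\in\Kc(P)$, write a Gaussian input of covariance $K$ as $X_2=K_{22}^{1/2}\xi_2$ and $X_1=LX_2+K_{1|2}^{1/2}\xi_1$, with $\xi_1,\xi_2$ independent and standard. Then $Y_k=F_k\xi_1+G_k\xi_2+Z_k$, where $F_k=H_{k1}K_{1|2}^{1/2}$ and $G_k=(H_{k1}L+H_{k2})K_{22}^{1/2}$. Let $F,G$ be the stacked matrices, and define
\begin{align*}
C_k&=\ld(I+H_kKH_k^*), & C_{12}&=\ld(I+HKH^*),\\
D_k&=\ld(I+F_kF_k^*), & D_{12}&=\ld(I+FF^*),\\
C_\star&=\ld\big(I+\operatorname{diag}(F_1F_1^*,F_2F_2^*)+GG^*\big).
\end{align*}

\subsection{The Network-Coded CIC}

\begin{theorem}\label{th:gap}
The closure of the union over $K\in\Kc(P)$ of the regions
\begin{equation}\label{eq:outer}
\min\{R_1,R_2\}\le\min\{D_1,D_2\},\qquad R_k\le C_k\ \ (k=1,2),\qquad R_1+R_2\le C_{12}
\end{equation}
contains $\Cc(P)$ and is within $M_1+M_2$ bits of it.
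\end{theorem}

The scheme lets $V_k$ imitate the output that receiver $k$ would see if transmitter 1 sent a dummy signal. The variable $U_k$ is the correction from the dummy signal to the true one.

\begin{lemma}\label{lem:core}
Let $\tilde\xi_k,Z_k'$ be independent standard vectors, independent of $\xi_1,\xi_2$, and take
\[
V_k=F_k\tilde\xi_k+G_k\xi_2+Z_k',\qquad U_k=\xi_1-\tilde\xi_k,\qquad \Theta=(\xi_2,\tilde\xi_1,\tilde\xi_2,Z_1',Z_2').
\]
Then (a)--(d) hold for some $b_1,b_2$ whenever, for $k=1,2$,
\begin{align*}
&\text{(i)}\ \ \alpha_1+\alpha_2+\tau\le D_k-M_1, &&\text{(ii)}\ \ R_k+\alpha_\kb\le C_k-m,\\
&\text{(iii)}\ \ R_1+R_2+\alpha_1+\alpha_2\le C_\star-2m, &&\text{(iv)}\ \ R_1+R_2\le C_{12}-2m.
\end{align*}
\end{lemma}

\begin{IEEEproof}
We have $h(U_1|\Theta)=0$, $h(V_k)=C_k$ and $h(V_1,V_2)=C_\star$. The sum $Y_k+V_k$ is independent of $U_k$ and $Y_k-V_k=F_kU_k+Z_k-Z'_k$. Therefore $\Cov(U_k|V_k,Y_k)=2(I+F_k^*F_k)^{-1}$, which gives $u_k=D_k-M_1$. Since $G_k$ has $M_2$ columns,
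\begin{equation}\label{eq:VY}
h(V_k|Y_k)=h(Y_k|V_k)=\ld(I+F_kF_k^*+2G_kG_k^*)+D_k-C_k\le D_k+M_2 .
\end{equation}
Next, $E=\tilde\xi_2-\tilde\xi_1$ is independent of $\tilde\xi_1+\tilde\xi_2$, and $F$ has $M_1$ columns. Hence
\[
h(V_1,V_2,E)=M_1+\ld(I+\tfrac12FF^*+GG^*)\ge C_{12}.
\]
Also $h(E|V_k)\ge h(\tilde\xi_\kb)=0$, and $I(V_k;U_k|Y_k)=h(U_k|Y_k)+u_k\ge u_k$.

Choose $b_k=R_k+\alpha_\kb-u_k$. Then $g_k=\alpha_k$, $g=-\alpha_1-\alpha_2$ and $f_k\le R_k+\alpha_\kb+m$. Condition (a) follows from (i) and $b_k\ge-u_k$. Condition (b) is an equality, and (c) follows from (ii) and (iii). For $|\Jc|\le1$, (d) follows from (c) and $g\le0\le h(E|V_\Jc)$. For $\Jc=\{1,2\}$ it follows from (iv).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:gap}]
Let $K$ be the time-averaged second moment of the inputs of a code. As in \cite[App.~A]{HC}, $T_k$ is independent of $S$, so $n\tau\lesssim I(T_k;Y_k|S)\le h(Y_k|X_2)\le nD_k$. The other bounds in \eqref{eq:outer} are cut-set bounds.

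Now let $R_1\ge R_2$ satisfy \eqref{eq:outer}; the other order is symmetric. If $R_2\le m$, we need only the point $((R_1-m)^+,0)$. Both transmitters then know $W_1$, and single-user coding suffices. Otherwise, note that $C_\star\ge h(V_1)+h(V_2|\xi_2)=C_1+D_2\ge R_1+R_2$. Thus $(R_1-m,R_2-m)$ satisfies (i)--(iv), and Lemmas~\ref{lem:code} and~\ref{lem:core} apply.
\end{IEEEproof}

\subsection{Generalized Degrees of Freedom}
Consider single antennas, $P=1$, direct gains $h_{kk}\,\mathsf{SNR}^{1/2}$ and cross gains $h_{k\kb}\,\mathsf{SNR}^{\rho/2}$. The $h_{kj}$ are nonzero constants, with $h_{11}h_{22}\ne h_{12}h_{21}$ if $\rho=1$.

\begin{corollary}\label{cor:gdof}
The GDoF region is the set of nonnegative $(d_1,d_2)$ with
\[
\min\{d_1,d_2\}\le\min\{1,\rho\},\qquad \max\{d_1,d_2\}\le\max\{1,\rho\}.
\]
\end{corollary}
\begin{IEEEproof}
The pre-log factors of $D_1$, $D_2$, $C_k$ and $C_{12}$ are at most $1$, $\rho$, $\max\{1,\rho\}$ and $2\max\{1,\rho\}$. All are attained at $K=I$. Apply Theorem~\ref{th:gap}.
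\end{IEEEproof}

\begin{remark}
The region stated in \cite[Thm.~4]{HC} is the convex hull of this one. Its corner points $(1,\rho)$, $(\rho,1)$ and its sum GDoF $1+\rho$ are correct. For $\rho\ne1$, the open segment between those corners is not achievable. Time sharing would require transmitter 2 to know parts of both individual messages, which is a different network code. \hfill$\lozenge$
\end{remark}

\subsection{Arbitrary Linear Network Codes}
Put $a_k=D_{12}-D_\kb$ and $\gamma_k=(\alpha_k-a_k)^+$. Roughly, $\gamma_k$ is the part of $A_k$ that cannot be sent below the noise level of the other receiver.

\begin{theorem}\label{th:linear}
The closure of the union over $K\in\Kc(P)$ of the sets of tuples $\rv$ satisfying, for $k=1,2$,
\begin{equation}\label{eq:lin}
\begin{aligned}
\alpha_k+\tau+\gamma_\kb&\le D_k, &\qquad R_k+\gamma_\kb&\le C_k,\\
R_1+R_2+\gamma_1+\gamma_2&\le C_\star+2M_2, & R_1+R_2&\le C_{12}
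\end{aligned}
\end{equation}
contains the five-dimensional capacity region and is within $8(M_1+M_2)$ bits of it.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:linear}.
\end{IEEEproof}
The classical CIC is the section $\alpha_2=\tau=\beta_1=0$, for which smaller gaps are known \cite{RTD,RG}.

\section{Capacity at High Power}\label{sec:high}

In this section and the next, every node has $M$ antennas and $H,H_{11},H_{21}$ are invertible. Put
\[
\delta_0=\log|\det H|,\qquad \delta_k=\log|\det H_{k1}|^2,\qquad \kappa_k^\circ=H_{k1}^{-1}H_{k2}.
\]
Block elimination gives
\begin{equation}\label{eq:kappa}
\log|\det(\kappa_1^\circ-\kappa_2^\circ)|^2=2\delta_0-\delta_1-\delta_2 .
\end{equation}

\subsection{The Capacity Region}
For $0\prec\Sigma\preceq K$, let
\[
J_0=\ld(H\Sigma H^*),\qquad J_k=\delta_k+\ld\Sigma_{1|2},\qquad e_k=\log\frac{\det(H_kKH_k^*)}{\det(H_k\Sigma H_k^*)}.
\]
Let $\Rc(P)$ be the set of nonnegative pairs such that, for some $0\prec\Sigma\preceq K\in\Kc(P)$ and some $k$ with $R_k\ge R_\kb$,
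\begin{equation}\label{eq:R}
R_\kb\le\min\{J_1,J_2,J_0/2\},\qquad R_k\le e_k+J_k,\qquad R_1+R_2\le e_k+J_0 .
\end{equation}

\begin{theorem}\label{th:sandwich}
There is a constant $\nu$, depending only on $H$, such that for every $P>0$,
\[
\Rc(P)\subseteq\Cc(P)\subseteq\Rc(P+\nu).
\]
The outer bound is within $M\log(1+\nu/P)$ bits of capacity.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sandwich}.
\end{IEEEproof}

\subsection{The Exact Symmetric Capacity}
Let $C_{\rm BC}(P)$ be the sum capacity when both transmitters know both messages, under the same power constraints. This is a Gaussian vector broadcast channel, whose capacity is known \cite{WSS}. Let
\[
C_{\rm mc}(P)=\max_{K_{11}\succeq0,\ \tr K_{11}\le P}\ \min_{k}\ \ld(I+H_{k1}K_{11}H_{k1}^*)
\]
be the multicast capacity of transmitter 1 alone.

\begin{theorem}\label{th:exact}
If $\delta_0\ne\min\{\delta_1,\delta_2\}$, there is a $P_0$, depending only on $H$, such that for all $P\ge P_0$,
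\[
\Cs(P)=\min\{C_{\rm mc}(P),\ \tfrac12C_{\rm BC}(P)\}.
\]
The minimum is $\frac12C_{\rm BC}(P)$ when $\delta_0<\min\{\delta_1,\delta_2\}$, and $C_{\rm mc}(P)$ otherwise.
\end{theorem}

\begin{IEEEproof}
Both terms are upper bounds, the first by Theorem~\ref{th:gap}. Write $\ell=M\log(P/M)$. Asymptotic notation refers to $P\to\infty$. We use Lemma~\ref{lem:code} with $\Theta=X_2$ and $U_k=X_1+\kappa_kX_2$, where $\kappa_k\to\kappa_k^\circ$, and with input covariance $K$ such that $(M/P)K\to I$. For any such choice, \eqref{eq:kappa} gives
\begin{equation}\label{eq:asym}
D_k=\ell+\delta_k+o(1),\qquad h(E)-h(U_1|\Theta)=2\delta_0-\delta_1-\delta_2+o(1).
\end{equation}

\emph{Case $\delta_0>\min_k\delta_k$.} Let $K_{11}$ attain $C_{\rm mc}$. Since $C_{\rm mc}\ge\ell+\min_k\delta_k$, the trace constraint and the equality case of the arithmetic--geometric mean inequality force $(M/P)K_{11}\to I$. Take $X_2$ independent of $X_1$, with covariance $(P/M)I$. Take the dirty-paper coefficients \cite{Costa}
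\[
\kappa_k=K_{11}H_{k1}^*(I+H_{k1}K_{11}H_{k1}^*)^{-1}H_{k2},
\]
which give $u_k=D_k$. By \eqref{eq:asym}, the second bound in \eqref{eq:simple} is $2\ell+2\delta_0+o(1)$. This exceeds $2C_{\rm mc}=2\ell+2\min_k\delta_k+o(1)$. Hence $C_{\rm mc}$ is achievable.

\emph{Case $\delta_0<\min_k\delta_k$.} Theorem~\ref{th:sandwich} with $\Sigma=K=(P/M)I$ gives $C_{\rm BC}\ge2\ell+2\delta_0$. Now let $K$ be a limit point of the time-averaged second moments of broadcast codes approaching $C_{\rm BC}$. Since $C_{\rm BC}\le\ld(I+HKH^*)$ and $\tr K\le2P$, we again have $(M/P)K\to I$.

Let $X$ be Gaussian with covariance $K$, and consider the Hermitian forms
\[
q_k(v)=\operatorname{Var}(v^*X|Y_k)=v^*(K^{-1}+H_k^*H_k)^{-1}v .
\]
We diagonalize them simultaneously, as is done for the wiretap channel in \cite{BLPS}. The ranges $\mathcal L_k$ of $H_k^*$ are complementary subspaces of dimension $M$, and $q_k(v)$ is within constant factors of $\|v\|^2+P\operatorname{dist}(v,\mathcal L_k)^2$. Hence $q_k/q_\kb=O(1/P)$ on $\mathcal L_k$.

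Order a basis orthogonal for both forms by increasing $q_1/q_2$. Let $\mathcal T_1$ and $\mathcal T_2$ be the spans of its first and last $M$ vectors. By the Courant--Fischer theorem, $q_k/q_\kb=O(1/P)$ on $\mathcal T_k$. Thus $q_k(v)=O(\|v\|^2)$ there, and $\mathcal T_k\to\mathcal L_k$. For large $P$, therefore, $\mathcal T_k$ is the range of $[I\ \ \kappa_k]^*$ for some $\kappa_k\to\kappa_k^\circ$. This defines $U_k$.

Let $v^*\Omega^{-1}v$ be the form that equals $q_k$ on $\mathcal T_k$ and makes $\mathcal T_1,\mathcal T_2$ orthogonal. It is at most $q_1$ and at most $q_2$, so $\Omega-K^{-1}\succeq H_k^*H_k$ for both $k$. A single receiver with channel matrix $(\Omega-K^{-1})^{1/2}$ can therefore simulate either output and decode both messages (a bound of Sato type \cite{Sato}). Consequently,
\[
C_{\rm BC}\le C_0:=\ld K+\ld\Omega=h(U_1,U_2)-h(U_1|Y_1)-h(U_2|Y_2).
\]
Since $E$ determines $X_2$, we have $C_0=u_1+u_2+h(E)-h(U_1|\Theta)$. This is the second bound in \eqref{eq:simple}.

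It remains to check that $u_k\ge C_0/2$. We have $u_\kb\le h(X_1|X_2)-h(X_1|X_2,Y_\kb)=D_\kb$. With \eqref{eq:asym} and $C_0\ge2\ell+2\delta_0$, this yields
\[
u_k-\tfrac12C_0=\tfrac12C_0-u_\kb-2\delta_0+\delta_1+\delta_2+o(1)\ge\delta_k-\delta_0+o(1)>0 .
\]
Hence $C_0/2\ge C_{\rm BC}/2$ is achievable.
\end{IEEEproof}

\begin{remark}
With single antennas, suppose that $0<|\det H|<\min\{|h_{11}|^2,|h_{21}|^2\}$. Then, at high enough power, knowing only $W_1\oplus W_2$ at transmitter 2 gives exactly the sum capacity of full cooperation. This is a Gaussian counterpart of \cite[Thm.~1]{HC}. \hfill$\lozenge$
\end{remark}

\section{Network Coding over a Fixed Field}\label{sec:field}

Let $\Cs^{(q)}(P)$ be the symmetric capacity when the messages must be vectors over $\FF_q$.

\begin{theorem}\label{th:field}
There is a constant $c$, depending only on $H$, such that for all $P\ge1$ and every field $\FF_q$ of characteristic $p$,
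\[
\frac{M\log P}{1+20\log p}-c\ \le\ M\log P-\Cs^{(q)}(P)\ \le\ \frac{M\log P}{\log p}+c .
\]
For $p=2$, we have $0.77\,M\log P-c\le\Cs^{(q)}(P)\le\frac{12}{13}M\log P+c$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:field}.
\end{IEEEproof}
Since $\Cs(P)=M\log P+O(1)$, the gap to $\Cs(P)$ stays bounded exactly when $p$ grows at least as a power of $P$. Passing to an extension field does not remove the loss.

\section{Concluding Remarks}\label{sec:con}

We have replaced the DoF results for the Gaussian Network-Coded CIC by a constant-gap characterization for all gains, an $O(1/P)$ characterization for generic $M$-antenna channels, and an exact symmetric capacity at high power. We have not determined the exact capacity region at every $P$. The exact DoF in a fixed characteristic also remains open. The coordination and two-hop networks of \cite{HC} are not treated here.

\appendices

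\section{Proof of Theorem~\ref{th:linear}}\label{app:linear}

\subsection{Converse}
Let $K$ be the time-averaged second moment of the inputs, and put $\Phi_k=h(Y_k|W_k,S)\ge0$. Then
\[
n\alpha_\kb=H(W_\kb|W_k,S)\lesssim h(Y_1,Y_2|W_k,S)\le\Phi_k+h(Y_\kb|Y_k,X_2)\le\Phi_k+na_\kb .
\]
Hence $n\gamma_\kb\lesssim\Phi_k$. The first two bounds in \eqref{eq:lin} follow from
\[
n(\alpha_k+\tau)\lesssim I(W_k;Y_k|S)\le nD_k-\Phi_k,\qquad nR_k\lesssim I(W_k;Y_k)\le nC_k-\Phi_k .
\]
The fourth is a cut-set bound.

For the third we use a genie in the style of \cite{TT}. Let $V_k=(H_{k1}L+H_{k2})X_2+\tilde Z_k$, where the $\tilde Z_k$ are independent memoryless Gaussian noises of covariance $I+F_kF_k^*$. The time-averaged second moments of $(V_k,Y_k)$ and of $(V_1,V_2)$ are those of Lemma~\ref{lem:core}. Since $V_k$ is a function of $(S,\tilde Z_k)$, \eqref{eq:VY} gives
\[
nR_k\lesssim I(W_k;V_k)+h(Y_k|V_k)-h(Y_k|V_k,W_k)\le I(W_k;V_k)+n(D_k+M_2)-\Phi_k .
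\]
Add these for $k=1,2$, and use
\[
I(W_1;V_1)+I(W_2;V_2)\le I(W_1,W_2;V_1,V_2)\le n(C_\star-D_1-D_2).
\]

\subsection{Achievable Scheme}
Projecting $Y_k$ on the range of $H_k$, we may assume $N_k\le m$. Let $\rv$ satisfy \eqref{eq:lin}, and put $\sigma_k=\alpha_k-\gamma_k\in[0,a_k]$. Following \cite{ETW}, we add private signals that lie below the noise of the other receiver.

Let $\eta_k$ be independent Gaussian vectors of covariance $t_k(I+F_\kb^*F_\kb)^{-1}$. As $t_k$ goes from $0$ to $1$, the quantity $\ld(I+F_k\Cov(\eta_k)F_k^*)$ goes from $0$ to $a_k$. Choose $t_k$ so that it equals $\sigma_k$. Form the inputs with $(\xi_1+\eta_1+\eta_2)/\sqrt3$ and $\xi_2/\sqrt3$ in place of $\xi_1$ and $\xi_2$. This respects the power constraints, and
\[
\sqrt3\,Y_k=F_k\xi_1+G_k\xi_2+F_k\eta_k+\big(F_k\eta_\kb+\sqrt3Z_k\big).
\]
The term in parentheses has covariance at most $4I$. So the covariance $\Omega_k$ of everything after $G_k\xi_2$ satisfies $\Omega_k\succeq I$ and $\sigma_k\le\ld\Omega_k\le\sigma_k+2m$.

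Whitening by $\Omega_k^{-1/2}$ gives a channel from $(\xi_1,\xi_2)$ with standard noise, whose quantities we mark by a prime. Then
\[
D_k-D_k',\ \ C_k-C_k'\le\sigma_k+2m,\qquad C_\star-C'_\star,\ \ C_{12}-C'_{12}\le\sigma_1+\sigma_2+4m .
\]
By \eqref{eq:lin}, the tuple $(\gamma_1,\gamma_2,\tau,\beta_1,\beta_2)$ violates (i)--(iv) for the primed channel by at most $3m$, $3m$, $8m$ and $6m$, respectively. Replace each entry $x$ by $(x-6m)^+$. There are two cases.
\begin{itemize}
\item If one of $\gamma_1,\gamma_2,\tau$ exceeds $6m$, every left side drops by at least $6m$, and that of (iii) by at least $12m$. Lemma~\ref{lem:core}, applied to the primed channel, gives (a)--(d).
\item Otherwise only the rates $(\beta_k-6m)^+$ remain. Omit $U_1,U_2$, and take $b_k=(\beta_k-6m)^+$. For each $k$ with $b_k>0$, take $V_k=F_k'\xi_1+G_k'\xi_2+Z_k'$ with fresh standard noise $Z_k'$, and omit the other $V_k$. Let $\Theta=(\xi_1,\xi_2,Z_1',Z_2')$. Then $h(V_k|Y_k)\le N_k\le m$. Since $\beta_k\le C_k'+2m$ and $\beta_1+\beta_2\le C_{12}'+4m$, conditions (a)--(d) hold.
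\end{itemize}
In both cases $(\Theta,U_1)$ determines $(\xi_1,\xi_2)$.

If $\sigma_k>2m$, take the dirty-paper variable $Q_k=\eta_k+\Lambda_k(F_k\xi_1+G_k\xi_2)$. Here $\Lambda_k$ is the optimal linear estimator of $\eta_k$ from $Y_k^\circ=F_k\eta_k+F_k\eta_\kb+\sqrt3Z_k$. Then $h(Q_k|\Theta,U_1,Q_\kb)=h(\eta_k)$ and $h(Q_k|Y_k)\le h(\eta_k|Y_k^\circ)$. Thus $w_k\ge\ld\Omega_k-2N_k\ge\sigma_k-2m$.

By Lemma~\ref{lem:code}, the rate of $A_k$ can be raised to $(\gamma_k-6m)^++(\sigma_k-2m)^+\ge(\alpha_k-8m)^+$. Freezing any surplus message symbols completes the proof.

\section{Proof of Theorem~\ref{th:sandwich}}\label{app:sandwich}

By symmetry, assume $R_1\ge R_2$.

\subsection{Achievable Scheme}
Let $X=(K-\Sigma)^{1/2}V_1+X'$, with $V_1$ standard and $X'$ an independent Gaussian vector of covariance $\Sigma$. Omit $V_2,Q_1,Q_2$. Take $U_k=X_1+\kappa_k^\circ X_2$ and $\Theta=(V_1,X_2)$.

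Then $h(U_1|\Theta)=\ld\Sigma_{1|2}$. Since $Y_k=H_{k1}U_k+Z_k$, we have $h(U_k|Y_k)\le-\delta_k$, and so $u_k\ge J_k$. With $I_1=I(V_1;Y_1)$,
\[
I_1+u_1=I(V_1,U_1;Y_1)-h(U_1|V_1)+h(U_1|\Theta)\ge e_1+J_1 ,
\]
because $I(V_1,U_1;Y_1)=\ld(I+H_1KH_1^*)$ and $h(U_1|V_1)=\ld(H_1\Sigma H_1^*)-\delta_1$. By \eqref{eq:kappa}, $h(E|V_1)-h(U_1|\Theta)=J_0-J_1-J_2$.

Choose $b_2=0$ and $b_1=\min\{I_1,R_1-R_2\}$, so that (a) and (c) hold. We have $R_1-b_1=\max\{R_1-I_1,R_2\}$, so (b) follows from \eqref{eq:R}. Given (c), condition (d) follows from $g\le h(E|V_1)$, which reads
\[
\max\{R_1+R_2-I_1,\ 2R_2\}\le J_0+(u_1-J_1)+(u_2-J_2).
\]
This too follows from \eqref{eq:R}.

\subsection{Converse}
We need a simultaneous form of the covariance-constrained entropic Brascamp--Lieb inequality; see \cite{CC,LCCV} for that inequality. We include a short proof.

\begin{lemma}\label{lem:BL}
Let $\hat X=X+\hat Z$ be a block of $n$ vectors, with $\EE\|X\|^2<\infty$. The columns of $\hat Z$ are i.i.d.\ nonsingular Gaussian vectors, independent of $X$ and of a discrete variable $B$. Let $K=\frac1n\EE\hat X\hat X^*$, and let $L_1,L_2$ have full row rank. Then some $\Sigma$ with $0\prec\Sigma\preceq K$ satisfies
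\[
h(\hat X|B)\le n\ld\Sigma,\qquad h(L_j\hat X|B)\ge n\ld(L_j\Sigma L_j^*),\quad j=1,2 .
\]
\end{lemma}

\begin{IEEEproof}
Work in nats, and put $h_0=h(\hat X|B)/n$ and $h_j=h(L_j\hat X|B)/n$. Let $\mu(\Sigma)$ be the minimum of the three numbers $\ln\det\Sigma-h_0$ and $h_j-\ln\det(L_j\Sigma L_j^*)$. It tends to $-\infty$ as $\det\Sigma\to0$, so it has a maximizer on $0\prec\Sigma\preceq K$. After linear changes of variables, which preserve $\mu$, the maximizer is $I$ and $L_jL_j^*=I$.

Let $\Gamma(t)$ be the time-averaged error covariance of the conditional mean of $\hat X$ given $B$ and $\sqrt t\hat X+Z'$, with $Z'$ standard. Revealing $X$ gives a lower bound and linear estimation gives an upper bound:
\[
(\Cov(\hat Z)^{-1}+tI)^{-1}\preceq\Gamma(t)\preceq(K^{-1}+tI)^{-1}.
\]
Hence $\Lambda=\int_0^\infty\big(\Gamma(t)-\frac{I}{1+t}\big)dt$ converges, and $\Lambda\preceq\ln K\preceq K-I$.

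The I-MMSE formula \cite{GSV} states that a Gaussian-smoothed vector in $\CC^d$ of finite variance has $h=\int_0^\infty\big(\mathrm{mmse}(t)-\frac d{1+t}\big)dt$. It gives $h_0=\tr\Lambda$. It also gives $h_j\ge\tr(L_j\Lambda L_j^*)$, because observing only $L_j(\sqrt t\hat X+Z')$ increases the error.

For small $\epsilon>0$ we have $0\prec I+\epsilon\Lambda\preceq K$. At $\epsilon=0$, the three numbers defining $\mu(I+\epsilon\Lambda)$ equal $-h_0,h_1,h_2$, and their derivatives are at least $h_0,-h_1,-h_2$. So every negative one is strictly increasing. Maximality forces $\mu(I)\ge0$.
\end{IEEEproof}

Write $B=B_1$, so that $S=(T_1\oplus T_2,B)$. Fano's inequality gives
\[
nR_2\lesssim h(Y_k|X_2,B),\qquad 2nR_2\lesssim h(Y_1,Y_2|B),\qquad n(R_1-R_2)\lesssim h(Y_1)-h(Y_1|B).
\]
Adding the last bound to each of the first two, with $k=1$, we get
\[
nR_1\lesssim h(Y_1)-I(X_2;Y_1|B),\qquad n(R_1+R_2)\lesssim h(Y_1)+h(Y_2|Y_1,B).
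\]

The map $x\mapsto(H_1x,x_2)$ is invertible. Let $\hat Z$ be independent memoryless Gaussian noise such that $(H_1\hat Z,\hat Z_2)$ has covariance $\omega I$. Choose $\omega$, depending only on $H$, so large that $\Cov(H\hat Z)\succeq I$ and $\Cov(H_{k1}\hat Z_1|\hat Z_2)\succeq I$ for both $k$. Put $\nu=\tr\Cov(\hat Z)$ and $\hat X=X+\hat Z$. Then $K=\frac1n\EE\hat X\hat X^*$ lies in $\Kc(P+\nu)$.

We may realize $H\hat X$ as $(Y_1,Y_2)$ plus independent Gaussian noise. Conditioning on that noise gives
\begin{gather*}
h(Y_1)\le n\ld(H_1KH_1^*),\qquad h(Y_1,Y_2|B)\le h(H\hat X|B),\\
h(Y_2|Y_1,B)\le h(H\hat X|B)-h(H_1\hat X|B).
\end{gather*}
The second condition on $\omega$ gives
\[
h(Y_k|X_2,B)\le h(H_{k1}\hat X_1|X_2,\hat Z_2,B)\le n\delta_k+h(\hat X|B)-h(\hat X_2|B).
\]
Since $H_1\hat Z$ and $\hat Z_2$ are independent, data processing gives
\[
I(X_2;Y_1|B)\ge I(\hat X_2;H_1\hat X|B)=h(\hat X_2|B)+h(H_1\hat X|B)-h(\hat X|B)-n\delta_1 .
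\]

In the resulting rate bounds, $h(\hat X|B)$ appears only with a positive sign, and $h(H_1\hat X|B)$ and $h(\hat X_2|B)$ only with negative signs. Lemma~\ref{lem:BL} with $L_1=H_1$ and $L_2=[0\ \ I]$ turns them into \eqref{eq:R}, up to $o(1)$. The bound $J_0\ge-o(1)$ keeps $\Sigma$ away from singular matrices. By compactness, $(R_1,R_2)\in\Rc(P+\nu)$.

For the last assertion of the theorem, put $\epsilon=M\log(1+\nu/P)$. Scaling $K$ and $\Sigma$ by $P/(P+\nu)$ lowers $J_1,J_2,J_0/2$ by $\epsilon$ and leaves $e_k$ unchanged. So $(R_1-\epsilon,R_2-\epsilon)\in\Rc(P)$ if $R_2\ge\epsilon$. Otherwise single-user coding suffices, since $e_1+J_1\le\ld(H_1KH_1^*)$.

\section{Proof of Theorem~\ref{th:field}}\label{app:field}

Implied constants depend only on $H$.

\subsection{Converse}
A code of nearly full rate yields an approximate homomorphism from a group of exponent $p$ into a lattice. We show that such a map has small entropy. The tools are those of entropic sumset theory \cite{Tao,GMT}; the use of dilations follows \cite{GMT}. Sumset bounds also give a characteristic-dependent converse for a different problem in \cite{Sun}.

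Let $W_1,W_2$ be uniform on $\mathbb G=\FF_q^r$, with $\log|\mathbb G|=nR$ and $S=W_1\oplus W_2$. Define the Gaussian-integer arrays $y_k=\lfloor X_1\rfloor+\lfloor\kappa_k^\circ X_2\rfloor$. Then $y_1-y_2$ is a function of $S$.

The entries of $y_k$ have average power $O(P)$, so $H(y_k)\le nM\log P+O(n)$. Those of $Y_k-H_{k1}y_k$ have power $O(1)$, so
\[
H(W_k|y_k)\le H(W_k|Y_k)+I(W_k;Y_k|y_k)=O(n).
\]
Thus $\zeta_1=(W_1,y_1)$ and $\zeta_2=(W_2,-y_2)$ have entropy at most $n(R+\lambda)$, where $\lambda=M\log P-R+O(1)$. Their sum is a function of $S$.

Let $(\zeta_1',\zeta_2')$ be a conditionally independent copy given $S$, and put $\omega=\zeta_1-\zeta_1'=\zeta_2'-\zeta_2$. By submodularity,
\[
H(\omega)+H(\omega,\zeta_1,\zeta_2)\le H(\zeta_1,\zeta_1')+H(\zeta_2,\zeta_2')\le4n(R+\lambda).
\]
The triple $(\omega,\zeta_1,\zeta_2)$ determines the independent uniform vectors $W_1,W_2,W_1'$. Therefore
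\begin{equation}\label{eq:BSG}
H(\zeta_1-\zeta_1'|S)\le nR+4n\lambda .
\end{equation}

Condition on $S=s$. Then $\zeta=\zeta_1$ has the form $(W,y(W))$ with $W$ uniform on $\mathbb G$. With independent copies $\zeta',\zeta''$, put $t(j)=H(\zeta-j\zeta')-nR\ge0$. We use two standard consequences of submodularity \cite{Tao,GMT}:
\begin{align}
H(a+b+c)+H(a)&\le H(a+b)+H(a+c) &&\text{for independent }a,b,c,\label{eq:KV}\\
H(a-b)+H(c)&\le H(a-c)+H(c-b) &&\text{for }c\text{ independent of }(a,b).\label{eq:Ruzsa}
\end{align}
Apply \eqref{eq:Ruzsa} to $(\zeta-j\zeta',\zeta',\zeta'')$, and bound $H(\zeta-j\zeta'-\zeta'')$ by \eqref{eq:KV}. This gives $t(j+1)\le t(j)+2t(1)$. For $1\le j<p$, multiplication by $j$ is injective, and \eqref{eq:Ruzsa} applied to $(\zeta,2j\zeta',j\zeta'')$ gives $t(2j)\le t(j)+t(2)$.

Hence $t(2)\le3t(1)$, $t(3)\le5t(1)$, and $t(j)\le t(\lfloor j/2\rfloor)+5t(1)$ for $4\le j\le p$. It follows that $t(p)\le\theta\,t(1)$, with $\theta=5\log p$ in general and $\theta=3$ for $p=2$.

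On the other hand, $\zeta-p\zeta'=(W,\,y(W)-p\,y(W'))$, so $t(p)=H(y(W'))$. Averaging over $s$ and using \eqref{eq:BSG},
\[
nR-O(n)\le H(W_1|S)-H(W_1|y_1)\le H(y_1|S)\le4\theta n\lambda .
\]
Solving for $R$ gives $R\le\frac{4\theta}{1+4\theta}M\log P+O(1)$.

\subsection{Achievable Scheme}
Let $v_1,v_2$ be independent and uniform on $\{0,\dots,N-1\}^{2M}$, viewed in $\ZZ[i]^M$. Here $N=tp^\ell$ with $1\le t<p$. Define $X$ by $H_kX=H_{k1}v_k$ for $k=1,2$. Consecutive numbers of the form $tp^\ell$ have ratio at most $2$, so the power constraints can be met with $2\log N=\log P-O(1)$. (For bounded $P$ there is nothing to prove.) Note that $X_2=(\kappa_1^\circ-\kappa_2^\circ)^{-1}(v_1-v_2)$.

Let $U_k$ be the list of base-$p$ digits of $v_k$, as a vector over $\FF_p\subseteq\FF_q$. Let $\Theta$ be the list of \emph{integer} differences of corresponding digits. It determines $X_2$ and $E$. Each difference takes fewer than twice as many values as the digit, so
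\[
H(U_1|\Theta)=H(U_1,U_2)-H(\Theta)\ge2M(\log N-\ell-1).
\]
Also $H(E)\ge H(U_1)\ge H(U_1|\Theta)$, and $H(U_k|Y_k)=O(1)$ because $Y_k=H_{k1}v_k+Z_k$.

Take $R=\min\{u_1,u_2\}$, which we may assume positive. Then $g=H(U_1|\Theta)-|u_1-u_2|$ lies between $R$ and $H(E)$, so Lemma~\ref{lem:code} applies. Since $\ell\le\log N/\log p$, we obtain $R\ge(1-1/\log p)M\log P-O(1)$.

For $p=2$, let the pairs of corresponding digits instead be i.i.d., with uniform marginals and agreeing with probability $0.77$. Per digit, $H(U_1|\Theta)=0.77$ and $H(E)=0.778\ldots$ The same argument then gives $R\ge0.77M\log P-O(1)$.

\end{document}
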